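\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkN}{Remark}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\ucn{\bar{\chi}}

\title{The upper chromatic number of Desarguesian projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The upper chromatic number $\ucn$ of $\PG(2,q)$ is the largest number of colours that can be used on the points if every line has to contain two points of the same colour. Spending one colour on a double blocking set of minimum size $\tau_2$ shows that $\ucn\geq q^2+q+2-\tau_2$. We prove that this bound is sharp up to an additive term $O(\log q)$ for every prime power $q$. This includes the planes of prime order, where the known bounds differed by a term linear in $q$. For $q\geq 5030$ we show that equality holds, except possibly when $q$ is a prime or $q\in\{2^h,3^h\}$ with $h$ prime.

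The main tool is an algebraic curve through many of the lines that a point set fails to block twice. We also use this curve to show that a blocking semioval in $\PG(2,q)$ has more than $5q/2-5\sqrt q$ points if the characteristic is at least $11$. The previous lower bound was $9q/4-3$.
\end{abstract}

\section{Introduction}

The upper chromatic number of a finite projective plane was first studied by Bacs\'o and Tuza \cite{BT}. The basic problem is whether one can do better than to give one colour to a smallest double blocking set and a colour of its own to every other point. Bacs\'o, H\'eger and Sz\H{o}nyi \cite{BHS} showed that one cannot in $\PG(2,q)$ if $q>256$ is a square or a proper power of a prime $p\geq 29$. For $q$ prime it was, to our knowledge, open whether this colouring is optimal even up to $o(q)$ colours.

Section \ref{S2} contains the definitions and the known results. In Section \ref{S3}, we consider a point set for which few lines contain at most one of its points, and we find an irreducible curve in the dual plane through many of these lines. In Section \ref{S4}, we deduce that the colouring above is optimal up to $O(\log q)$ colours for {\em every} $q$ (Theorem \ref{main}), which settles the asymptotic form of the problem. We do not settle the exact form completely: Corollary \ref{exact} does so for all $q\geq 5030$ other than the primes and the numbers $2^h$ and $3^h$ with $h$ prime.

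Finally, in Section \ref{S5}, we apply the results of Section \ref{S3} to blocking semiovals, and we improve the lower bound of H\'eger and Tak\'ats \cite{HT} by a constant factor in characteristic at least $11$.

\section{Rainbow-free colourings and double blocking sets}\label{S2}

\subsection{Double blocking sets}

Let $\PG(2,q)$ be the projective plane over the field $\F_q$ of characteristic $p$, and put $v=q^2+q+1$. An {\em $i$-secant} to a point set $S$ is a line containing exactly $i$ points of $S$, and a {\em tangent} is a $1$-secant. We call a line {\em deficient} for $S$ if it contains at most one point of $S$. The set $S$ is a {\em blocking set} if it has no $0$-secants, and a {\em double blocking set} if it has no deficient lines. A double blocking set is {\em minimal} if each of its points lies on a $2$-secant.

We write $\tau_2$ for the size of a smallest double blocking set. Three non-concurrent lines show that $\tau_2\leq 3q$. If $q>3$ is prime, then $\tau_2\geq 5(q+1)/2$ by a result of Ball \cite{Ball}. If $\F_q$ has a proper subfield, then one can take two disjoint linear blocking sets, which gives the following bound.

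\begin{theorem}{\rm \cite[Section 3]{CKR}}\label{linear}
If $q=r^h$ with $h\geq 2$, then $\tau_2\leq 2(q+q/r+1)$.
\end{theorem}

\subsection{The upper chromatic number}

A colouring of the points of $\PG(2,q)$ is {\em rainbow-free} if every line contains two points of the same colour. The {\em upper chromatic number} $\ucn$, a notion due to Voloshin \cite{Vol}, is the largest number of colours in a rainbow-free colouring. The {\em decrement} of a colouring is $\sum(|C|-1)$, where $C$ runs over the colour classes. So a colouring with decrement $d$ uses $v-d$ colours.

A colouring is {\em trivial} if one of its classes is a double blocking set. The smallest decrement of a trivial colouring is $\tau_2-1$, and hence
\begin{equation}\label{triv}
\ucn\geq v-\tau_2+1.
\end{equation}
If we write $\tau_2=2(q+1)+c$, then the right-hand side equals $q^2-q-c$. Bacs\'o and Tuza \cite{BT} proved that $\ucn\leq q^2-q-c/2+o(\sqrt q)$ in any plane of order $q$. For $q$ prime, Ball's result shows that these two bounds are at least about $q/4$ apart. For other orders the following is known.

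\begin{theorem}{\rm \cite{BHS}}
If $q>256$ is a square, or if $q=p^h$ with $p\geq 29$ and $h\geq 3$ odd, then equality holds in \eqref{triv}, and only trivial colourings attain it.
\end{theorem}

The same paper bounds the error in \eqref{triv} by a constant when $\tau_2\leq c_0q$ for a fixed $c_0<8/3$. This hypothesis is not known to hold for large primes. Bl\'azsik, H\'eger and Sz\H{o}nyi \cite{BlHS} obtained a stability result: for $q\geq 239$ not a prime and $p\geq 11$, rainbow-free colourings with decrement up to about $2.005q$ are trivial.

\section{The deficient lines of a point set}\label{S3}

\subsection{Dependent sets}

Let $\K$ be the algebraic closure of $\F_q$. All polynomials and curves are taken over $\K$. For an integer $d\geq 0$, we call a non-empty finite set $X\subset\K^2$ {\em $d$-dependent} if there are non-zero $\lambda_u\in\K$, $u\in X$, such that
$$\sum_{u\in X}\lambda_uh(u)=0\quad\mbox{for all }h\in\K[x,y]\mbox{ with }\deg h\leq d.$$
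This is a form of the Cayley--Bacharach condition. We will use three simple facts.
\begin{itemize}
\item[(F1)] A $d$-dependent set has at least $d+2$ points. Otherwise some product of at most $d$ linear polynomials vanishes at all of its points but one.
\item[(F2)] If $X$ is $d$-dependent and $g$ is a polynomial of degree $k\leq d$, then $\{u\in X: g(u)\neq0\}$ is empty or $(d-k)$-dependent.
\item[(F3)] If $e$ is the least degree of a non-zero polynomial vanishing at $N\geq1$ given points, then $\binom{e+1}{2}\leq N$, so $e<\sqrt{2N}$.
\end{itemize}

It is a classical principle that a small Cayley--Bacharach set has many points on a curve of low degree (see e.g.\ Ellia and Peskine \cite{EP}). We need the curve to be irreducible, and we prove the version that we use.

\begin{lemma}\label{CB}
Let $X$ be $d$-dependent, let $e$ be the least degree of a curve containing $X$, and suppose that $e\leq d+1$. Then, for some $k\geq 1$, there is an irreducible curve of degree $k$ containing more than $k(d-e+1)$ points of $X$.
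\end{lemma}

\begin{proof}
Let $g_1g_2$ be a polynomial of degree $e$ vanishing on $X$, where $g_1$ is irreducible of degree $k$. Put $Y=\{u\in X:g_2(u)\neq0\}$. Then $Y$ lies on the curve $g_1=0$. By the minimality of $e$, the set $Y$ is non-empty and no non-zero polynomial of degree less than $k$ vanishes on it. By (F2), $Y$ is $(d-e+k)$-dependent, say with coefficients $\lambda_u$.

Let $V_i$ be the space of functions $Y\to\K$ given by polynomials of degree at most $i$, and put $a=d-e+1$. The spaces $V_a$ and $V_{k-1}$ are orthogonal for the non-degenerate bilinear form $(h,h')\mapsto\sum_{u\in Y}\lambda_uh(u)h'(u)$. Since $\dim V_{k-1}=\binom{k+1}{2}$, we get
\begin{equation}\label{orth}
\dim V_a\leq |Y|-\binom{k+1}{2}.
\end{equation}

Suppose that $|Y|\leq ka$, and let $b$ be the integer with $kb<|Y|\leq k(b+1)$, so $0\leq b<a$. By B\'ezout's theorem, the polynomials of degree at most $b$ vanishing on $Y$ are exactly those divisible by $g_1$. Hence
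$$\dim V_b=\sum_{i=0}^{b}\min\{i+1,k\}\geq k(b+1)-\binom k2\geq |Y|-\binom k2.$$
As $V_b\subseteq V_a$, this contradicts \eqref{orth}. So $|Y|>ka$.
\end{proof}

\subsection{A curve through the deficient lines}

The next identity plays the role of the polynomial arguments with multiplicities of Bruen \cite{Bruen} and of Ball and Serra \cite{BS}. Subscripts denote partial derivatives.

\begin{lemma}\label{sum}
If $G\in\K[x,y]$ has degree at most $3q-3$, then $\sum_{u\in\F_q^2}G_x(u)=0$.
\end{lemma}

\begin{proof}
It suffices to consider $G=x^iy^j$ with $i\geq1$. The sum $\sum_{t\in\F_q}t^n$ is zero unless $n$ is a positive multiple of $q-1$. So if $\sum_uG_x(u)\neq0$, then $j$ and $i-1$ are positive multiples of $q-1$, and $p$ does not divide $i$. In particular $i\neq q$, which gives $i+j\geq(2q-1)+(q-1)=3q-2$.
\end{proof}

From now on we regard the lines of $\PG(2,q)$ as points of the dual plane. The lines through a point $P$ then lie on a curve of degree one, which we call the {\em pencil} of $P$.

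\begin{lemma}\label{dep}
Let $S$ be a point set with $N\geq1$ deficient lines. There is an integer $f$ with $0\leq f<\sqrt{2N}$, equal to $0$ if $S$ is a blocking set, with the following property. If $d=3q-3-|S|-f$ is non-negative, then some set of deficient lines is $d$-dependent in an affine chart of the dual plane.
\end{lemma}

\begin{proof}
Choose coordinates such that some deficient line misses the point $(0,0,1)$. Identify the line $xX_1+yX_2+X_3=0$ with $(x,y)\in\F_q^2$, and put
$$F(x,y)=\prod_{(a,b,c)\in S}(ax+by+c).$$
Then $\deg F\leq|S|$, and the order of vanishing of $F$ at $u\in\F_q^2$ is the number of points of $S$ on the line $u$. Let $Z$ be the set of $u\in\F_q^2$ with $F(u)\neq0$.

If $Z$ is empty, put $g=1$. In this case $F$ has a simple zero $u_0\in\F_q^2$ by the choice of coordinates. If $Z$ is not empty, let $g$ be a non-zero polynomial of least degree vanishing on $Z$. By minimality $g$ is not a $p$-th power, so one of its partial derivatives is a non-zero polynomial. This derivative has smaller degree than $g$, hence it is non-zero at some $u_0\in Z$. In both cases put $f=\deg g$; then $f<\sqrt{2N}$ by (F3).

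The polynomial $G=Fg$ vanishes on all of $\F_q^2$. It has a multiple zero at each line that is not deficient, and a simple zero at $u_0$. By symmetry we may assume that $G_x(u_0)\neq0$. For every $h$ of degree at most $d$, Lemma \ref{sum} gives
$$0=\sum_{u\in\F_q^2}(Gh)_x(u)=\sum_{u\in\F_q^2}G_x(u)h(u).$$
So $\{u\in\F_q^2:G_x(u)\neq0\}$ is a $d$-dependent set of deficient lines.
\end{proof}

As a first consequence we recover, in a slightly weaker form, a known bound on the number of $2$-secants (see e.g.\ \cite{BHS,BlHS}).

\begin{corollary}\label{ess}
Every point $P$ of a minimal double blocking set $D$ lies on at least $3q-|D|$ $2$-secants to $D$.
\end{corollary}

\begin{proof}
We may assume that $3q-|D|\geq2$. The set $D\setminus\{P\}$ is a blocking set whose deficient lines are the $2$-secants to $D$ through $P$. Now apply Lemma \ref{dep}, with $d=3q-2-|D|$, and (F1).
\end{proof}

\begin{proposition}\label{curve}
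Let $S$ be a point set of $\PG(2,q)$ with $N\geq1$ deficient lines. Then, for some $k\geq1$, there is an irreducible curve of degree $k$ in the dual plane containing more than
$$k\left(3q-|S|-2-2\sqrt{2N}\right)$$
deficient lines.
\end{proposition}

\begin{proof}
If the expression in brackets is not positive, take a pencil containing a deficient line. Otherwise, Lemma \ref{dep} provides a $d$-dependent set $X$ of deficient lines with $d>3q-3-|S|-\sqrt{2N}$. By (F3), the least degree $e$ of a curve containing $X$ is less than $\sqrt{2N}$. So $d-e+1$ exceeds the expression in brackets, and Lemma \ref{CB} applies.
\end{proof}

\begin{remarkN}
In \cite{HT}, the Sz\H{o}nyi--Weiner lemma is used to cover the deficient lines by a few pencils when their number is linear in $q$. Proposition \ref{curve} allows curves of any degree, and in return it gives information until $N$ is of order $(3q-|S|)^2$.
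\end{remarkN}

\section{The upper chromatic number of $\PG(2,q)$}\label{S4}

\subsection{Small colour classes}

Suppose that the deficient lines of a set $S$ have to be dealt with by small colour classes. The following proposition says that these classes then need about $2(3q-|S|)$ points in total.

\begin{proposition}\label{key}
Let $S$ be a point set that is not a double blocking set. Let $C_1,\ldots,C_n$ be pairwise disjoint point sets, each of size at most $c$, and put $\sigma=|C_1|+\cdots+|C_n|$. Suppose that every deficient line of $S$ contains two points of one of the sets $C_i$. Then
$$3q-|S|<\frac{\sigma+c}{2}+2\sqrt{c\sigma}+1.$$
\end{proposition}

\begin{proof}
Note that $c\geq2$, and that the number of deficient lines is at most $\sum_i\binom{|C_i|}{2}\leq c\sigma/2$. By Proposition \ref{curve}, there is an irreducible curve $\Gamma$ of degree $k$ containing
$$M>k\left(3q-|S|-2-2\sqrt{c\sigma}\right)$$
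deficient lines.

First suppose that $\Gamma$ is not the pencil of a point of $C_1\cup\cdots\cup C_n$. Each of these $\sigma$ pencils has at most $k$ lines in common with $\Gamma$, and each deficient line belongs to at least two of them. So $M\leq k\sigma/2$.

Now suppose that $\Gamma$ is the pencil of a point $P$, say $P\in C_1$; then $k=1$. At most $|C_1|-1$ lines through $P$ contain two points of $C_1$, and at most $(\sigma-|C_1|)/2$ lines through $P$ contain two points of another set $C_i$.

In both cases $M\leq k\left((\sigma+c)/2-1\right)$, and the statement follows.
\end{proof}

A class of size two contributes only half of its size to the decrement, which is exactly the rate in Proposition \ref{key}. We treat these classes separately, using the following observation.

\begin{lemma}\label{pairs}
For any $r$ lines there is a set of at most $r+1$ points containing two points of each of them.
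\end{lemma}

\begin{proof}
We may assume that the lines $\ell_1,\ldots,\ell_r$ are distinct and that $r\geq1$. Put $P_i=\ell_i\cap\ell_{i+1}$ for $1\leq i<r$, and choose $P_0\in\ell_1$ and $P_r\in\ell_r$. Start with the set $\{P_0\}$. For $i=1,\ldots,r$, add the point $P_i$ if $P_i\neq P_{i-1}$, and add any other point of $\ell_i$ if $P_i=P_{i-1}$.
\end{proof}

\subsection{A bound for every order}

\begin{theorem}\label{main}
For every prime power $q$, the upper chromatic number of $\PG(2,q)$ satisfies
$$v-\tau_2+1\ \leq\ \ucn\ \leq\ v-\tau_2+2+150\ln\frac{12q}{3q-\tau_2+1}.$$
In particular, $\ucn=v-\tau_2+O(\log q)$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{triv}. Take a rainbow-free colouring with decrement $d=v-\ucn$, and put $g=\tau_2-d$ and $s=3q-\tau_2\geq0$. We have to show that $g\leq2+150\ln(12q/(s+1))$, so we may assume that $g\geq2$.

Let $r$ be the number of classes of size two. Let $C_1,\ldots,C_m$ be the classes of size at least three, with sizes $c_1\geq\cdots\geq c_m$, and put $\sigma_j=c_j+\cdots+c_m$ and $\sigma_{m+1}=0$. By Lemma \ref{pairs}, there is a set $T$ with $|T|\leq r+1$ that has two points on every line spanned by a class of size two. For $0\leq j\leq m$, put $S_j=T\cup C_1\cup\cdots\cup C_j$. Since $d=r+\sum_i(c_i-1)$ and $c_i-1\geq 2c_i/3$, we have
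\begin{equation}\label{size}
|S_j|\leq d+j+1-\tfrac23\sigma_{j+1}.
\end{equation}
The set $S_m$ is a double blocking set, so \eqref{size} shows that $m\geq g-1$.

Let $1\leq j\leq g-1$. By \eqref{size}, $|S_{j-1}|\leq\tau_2-1-\frac23\sigma_j$, so $S_{j-1}$ is not a double blocking set. Each of its deficient lines contains two points of the same colour, and these must belong to one of $C_j,\ldots,C_m$. Proposition \ref{key} gives
$$s+1+\tfrac23\sigma_j\leq 3q-|S_{j-1}|<\tfrac12(\sigma_j+c_j)+2\sqrt{c_j\sigma_j}+1,$$
that is,
\begin{equation}\label{tail}
s+\tfrac16\sigma_j<\tfrac12c_j+2\sqrt{c_j\sigma_j}.
\end{equation}
Since $\frac1{300}+\frac{2}{\sqrt{150}}<\frac16$, this forces $c_j>\sigma_j/150$, and hence $\sigma_{j+1}<(1-\frac1{150})\sigma_j$. We also have $\sigma_1\leq\frac32d\leq\frac92q$. It follows that
$$\sigma_{g-1}\leq\tfrac92\,q\,\exp\left(-\tfrac{g-2}{150}\right).$$

On the other hand, \eqref{tail} and $c_j\leq\sigma_j$ give $\sigma_{g-1}>3s/7$, while also $\sigma_{g-1}\geq3$. These two bounds imply that $\sigma_{g-1}\geq\frac38(s+1)$. Comparing the estimates for $\sigma_{g-1}$, we find that $g-2\leq150\ln(12q/(s+1))$.
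\end{proof}

\begin{remarkN}
The error term is bounded whenever $\tau_2\leq(3-\varepsilon)q$ for a fixed $\varepsilon>0$. By Theorem \ref{linear}, we therefore have $\ucn=v-\tau_2+O(1)$ for all $q$ other than the primes and the numbers $2^h$ with $h$ prime. We have not tried to optimise the constant $150$.
\end{remarkN}

\subsection{Colourings with decrement below $5q/2$}

As in \cite{BHS,BlHS}, we use $2$-secants to find many pairs of points with the same colour. The following lemma shows that enough such pairs force a single colour, with no condition on the characteristic.

\begin{lemma}\label{variance}
Let $D$ be a coloured point set of $\PG(2,q)$. Suppose that every point of $D$ lies on more than $q/2$ $2$-secants to $D$ whose two points in $D$ have the same colour. Then all points of $D$ have the same colour.
\end{lemma}

\begin{proof}
Let $A$ be a colour class of $D$ and suppose that $A'=D\setminus A$ is not empty. Put $w_P=|A'|$ for $P\in A$ and $w_P=-|A|$ for $P\in A'$, so that $\sum_{P\in D}w_P=0$. Then
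$$\sum_{\ell}\Big(\sum_{P\in\ell\cap D}w_P\Big)^2=q\sum_{P\in D}w_P^2+\Big(\sum_{P\in D}w_P\Big)^2=q\sum_{P\in D}w_P^2,$$
where $\ell$ runs over all lines. A $2$-secant whose points $P$ and $Q$ have the same colour contributes $(w_P+w_Q)^2=2w_P^2+2w_Q^2$ to the left-hand side. These lines alone contribute more than $q\sum_Pw_P^2$, a contradiction.
\end{proof}

\begin{theorem}\label{stab}
Every rainbow-free colouring of $\PG(2,q)$ with decrement $d\leq 5q/2-502$ is trivial.
\end{theorem}

\begin{proof}
Call a class with at least two points {\em small} if it has at most $q/100$ points, and {\em large} otherwise. Every such class contributes at least half of its size to $d$, so there are fewer than $500$ large classes. Let $S$ be the union of the large classes and let $\sigma$ be the total size of the small ones. Then $\sigma\leq5q$ and $|S|+\sigma/2<d+500$, so
\begin{equation}\label{slack}
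3q-|S|-\sigma/2>q/2+2.
\end{equation}
If $S$ were not a double blocking set, then Proposition \ref{key} would give
$$3q-|S|-\sigma/2<q/200+q/\sqrt5+1<q/2+1,$$
which contradicts \eqref{slack}. So $S$ contains a minimal double blocking set $D$.

Let $P\in D$. By Corollary \ref{ess}, $P$ lies on at least $3q-|D|$ $2$-secants to $D$. At most $|S|-|D|$ of them contain a point of $S\setminus D$, and at most $\sigma/2$ of them contain two points of a small class. By \eqref{slack}, more than $q/2$ remain. On each remaining line, the two points of $D$ are the only ones that can share a colour, so they do. By Lemma \ref{variance}, $D$ is contained in one colour class.
\end{proof}

\begin{corollary}\label{exact}
Let $q\geq5030$ be a prime power which is not a prime, and which is not of the form $2^h$ or $3^h$ with $h$ prime. Then the upper chromatic number of $\PG(2,q)$ equals $v-\tau_2+1$, and only trivial colourings attain it.
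\end{corollary}

\begin{proof}
The field $\F_q$ has a proper subfield of order at least $5$. By Theorem \ref{linear}, an optimal colouring has decrement at most $\tau_2-1\leq12q/5+1\leq5q/2-502$. So it is trivial by Theorem \ref{stab}, and its decrement equals $\tau_2-1$.
\end{proof}

\begin{remarkN}
The bound in Theorem \ref{stab} cannot be raised to $3q$ minus a constant. Let $q=r^2$, where $r\geq9$ is a square. Let $\pi$ be a subplane of order $r$, and take a triangle with its vertices in $\pi$. Let $A$ consist of the three vertices and the points of the sides outside $\pi$. A line that is not a line of $\pi$ has only one point in $\pi$, so it contains two points of $A$. From a partition of $\pi$ into Baer subplanes, choose two members that avoid the vertices, and let $C$ be their union. Every line of $\pi$ contains two points of $C$. The classes $A$ and $C$ define a non-trivial rainbow-free colouring with decrement $3q-r+2\sqrt r+3$.
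\end{remarkN}

\section{Blocking semiovals}\label{S5}

A {\em blocking semioval} is a blocking set $B$ such that every point of $B$ lies on exactly one tangent. Dover \cite{Dover} proved that $|B|\geq2q+\sqrt{2q-47/4}-1/2$ for $q\geq 7$, and H\'eger and Tak\'ats \cite{HT} proved that $|B|\geq9q/4-3$ in $\PG(2,q)$ for $q\geq4$. We follow the strategy of \cite{HT}, which is to extend $B$ to a double blocking set by adding a few points. We will need the following two results.

\begin{lemma}\label{known}
\begin{enumerate}
\item {\rm \cite[Theorem 4.2]{FSSW}} A minimal double blocking set of $\PG(2,q)$ with at most $(5q-1)/2$ points meets every line in $2$ mod $p$ points.
\item {\rm \cite{AP}} An absolutely irreducible plane curve of degree $k$ defined over $\F_q$ has at most $q+1+(k-1)(k-2)\sqrt q$ rational points.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{semioval}
If $p\geq11$, then every blocking semioval in $\PG(2,q)$ has more than $5q/2-5\sqrt q$ points.
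\end{theorem}

\begin{proof}
For $q<160$ this follows from the bound $9q/4-3$. So let $q\geq160$, and suppose that $B$ is a blocking semioval with $|B|\leq5q/2-5\sqrt q$. Note that $B$ has exactly $|B|$ tangents.

Let $R$ be a set of at most four points outside $B$ such that $B\cup R$ is not a double blocking set. The deficient lines of $B\cup R$ are the tangents to $B$ that miss $R$. By Proposition \ref{curve}, some irreducible curve $\Gamma$ of degree $k$ contains more than
$$k\left(q/2+5\sqrt q-6-2\sqrt{5q}\right)\geq k(q+1)/2$$
of them. There are fewer than $5q/2$ tangents, so $k\leq4$. The curve $\Gamma$ has more than $k^2$ rational points, so by B\'ezout's theorem it coincides with its Frobenius conjugate, and it is defined over $\F_q$. Lemma \ref{known}(2) now excludes $k=2,3,4$. Hence $\Gamma$ is the pencil of a point $P$ that lies on more than $(q+1)/2$ tangents missing $R$. Clearly $P\notin B\cup R$.

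Start with $R=\emptyset$ and add such a point $P$ to $R$ as long as $B\cup R$ is not a double blocking set. Each step uses more than $(q+1)/2$ new tangents, so there is no fifth step. We end with a double blocking set $B\cup R$, where $|R|\leq4$. Every tangent to $B$ meets $R$. If $|R|\leq2$, then $|B|\leq2q+1$, which contradicts Dover's bound. So $|R|\geq3$.

Let $D$ be a minimal double blocking set contained in $B\cup R$. A tangent to $B$ with exactly one point in $R$ is a $2$-secant to $B\cup R$, so both of its points in $B\cup R$ belong to $D$. At most six lines contain two points of $R$. It follows that $R\subseteq D$ and that $|B\setminus D|\leq6$.

Let $P\in R$. Summing over the lines $\ell$ through $P$, we find
$$\sum_{\ell}(|\ell\cap D|-2)=|D|-q-2<3q/2.$$
By Lemma \ref{known}(1), every non-zero term is at least $p\geq11$. So fewer than $3q/22$ lines through $P$ are not $2$-secants to $D$. At most nine lines through $P$ contain another point of $R$ or a point of $B\setminus D$. Hence $P$ lies on at least $19q/22-8$ tangents to $B$ that contain no other point of $R$. Since $|R|\geq3$, we get $|B|\geq57q/22-24>5q/2-5\sqrt q$, a contradiction.
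\end{proof}

\end{document}
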